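\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{calc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\problem}{\textnormal{\textsc{Line Multiplicity Realization}}}
\title{Multiplicity vectors of real line arrangements:\\ an exact criterion and hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Classical questions of Gr\"unbaum and Erd\H{o}s concern the vectors $(t_2,\dots,t_n)$ that count the $j$-fold points of $n$ lines in the real projective plane. We prove that recognizing these vectors is strongly NP-hard, even among vectors that are realized by pseudolines. Dually, it is strongly NP-hard to decide whether a list of integers gives the sizes of the connecting lines of a finite planar point set. Unless $\mathrm{NP}=\mathrm{coNP}$, the inequalities of Melchior and Hirzebruch therefore cannot be extended to a complete system of efficiently verifiable obstructions. The proof rests on an exact criterion near the bound of the orchard problem. In that range a vector is realizable precisely when an associated list is the degree list of a family of zero-sum triples modulo a prime.
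\end{abstract}

\section{Introduction}
The \emph{$t$-vector} of an arrangement of $n$ distinct lines in the real projective plane is $(t_2,\dots,t_n)$, where $t_j$ counts the points on exactly $j$ lines~\cite{grunbaum}. Which vectors occur? We prove that this question is strongly NP-hard. Counting pairs of lines gives
\begin{equation}\label{eq:pairs}
 \sum_{j\ge2}\binom j2t_j=\binom n2 .
\end{equation}
A $t$-vector is thus determined by $n$ and the multiset $\mu$ of multiplicities at least three, and we write it as $(n;\mu)$. The six sides of a complete quadrangle realize $(6;3,3,3,3)$. Seven lines with seven triple points would satisfy~\eqref{eq:pairs} with $t_2=0$, but the Sylvester--Gallai theorem excludes them. The problem \problem\ takes a list $(t_2,\dots,t_n)$ and asks whether some real arrangement has this $t$-vector. By duality, it also asks for $n$ points in the plane with exactly $t_j$ connecting lines of size $j$.

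Gr\"unbaum asked for the possible values of $\sum_jt_j$, and Erd\H{o}s~\cite{erdos72} and Salamon and Erd\H{o}s~\cite{se} determined them for large $n$. Erd\H{o}s~\cite{erdos81} asked how many vectors occur, and Szemer\'edi and Trotter~\cite{st} proved the bound $\exp(O(\sqrt n))$. The standard necessary conditions are the inequalities of Melchior~\cite{melchior} and Hirzebruch~\cite{hirzebruch}; see Aceto and Golla~\cite{ag} for recent topological analogues. Individual vectors have been excluded by enumerating pseudoline arrangements~\cite{bp,jl}. When the entire incidence structure is prescribed, realizability is hard by the work of Mn\"ev~\cite{mnev} and Shor~\cite{shor}. Their constructions specify which lines pass through each point. A $t$-vector specifies no individual incidence, and we know of no earlier hardness result for its recognition.

\begin{theorem}\label{th:hard}
\problem\ is strongly NP-hard. Moreover, all vectors produced by the reduction are $t$-vectors of pseudoline arrangements.
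\end{theorem}

Suppose that every unrealizable vector had a short, efficiently checkable reason for failing, such as a violated inequality from an explicit family. Theorem~\ref{th:hard} would then give $\mathrm{NP}=\mathrm{coNP}$. The same conclusion holds if we ask for such reasons only for vectors that pseudolines can realize.

The hard vectors have $p$ points of multiplicity about $p/2$, and an average line contains three of these points. Such a point set nearly solves the orchard problem~\cite{bgs}, so the structure theorem of Green and Tao~\cite{gt} applies to it. This leads to an exact criterion. A \emph{triple} is a set of three distinct elements, and the \emph{degree} of an element in a family of triples is the number of triples containing it.

\begin{theorem}\label{th:criterion}
There is an absolute constant $\varepsilon>0$ with the following property for all sufficiently large primes $p$. Let $\delta_1,\dots,\delta_{p-1}$ be nonnegative integers with sum $3\tau$, where $\tau\le\varepsilon p$ is an integer. Put
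\begin{equation}\label{eq:vector}
 n=\frac{(p-1)(p-2)}6-\tau,\qquad
 \mu=\Bigl(\frac{p-1}2,\ \frac{p-3}2-\delta_1,\ \dots,\ \frac{p-3}2-\delta_{p-1}\Bigr).
\end{equation}
Then $(n;\mu)$ is the $t$-vector of a real line arrangement if and only if some family of zero-sum triples in $\Z_p\setminus\{0\}$ has degrees $\delta_1,\dots,\delta_{p-1}$, up to order.
\end{theorem}

In this range the family of triples is a polynomial certificate. Our reduction stays in the range, so recognition there is NP-complete.

Section~\ref{sec:criterion} proves the criterion. Section~\ref{sec:encoding} shows that an unordered degree list can force the triples to occupy an arithmetic progression and can mark positions in it. The marks encode a numerical matching problem. Appendix~\ref{app:pseudo} gives the pseudoline realizations, and Section~\ref{sec:open} discusses what remains open. All implied constants are absolute.

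\section{An exact criterion near the orchard bound}\label{sec:criterion}
Let $p\ge5$ be prime. For each $a\in\Z_p$ there are $(p-1)/2$ unordered pairs of distinct residues with sum $-a$. If $a\ne0$, exactly one of them contains $a$. Thus $0$ lies in $(p-1)/2$ zero-sum triples, every other residue lies in $(p-3)/2$, and there are $(p-1)(p-2)/6$ such triples in all. The numbers in~\eqref{eq:vector} describe what is left after $\tau$ of them are omitted. In particular, the entries of $\mu$ sum to $3n$. We take $\varepsilon\le1/12$, so that all these entries are at least three when $p$ is large.

\subsection{Zero-sum triples represented by points}
Identify $\R^2$ with $\mathbb C$. For $z\in\mathbb C$ and $w=e^{i\theta}$ put
\[
 f_z(X)=X^3-zX^2+\bar zX-1,\qquad L(w)=\{z:f_z(w)=0\}.
\]
The equation of $L(w)$ can be written as $\operatorname{Im}(ze^{i\theta/2})=\sin(3\theta/2)$. Hence $L(w)$ is a real line, and different $w$ give different directions. If $w_1,w_2,w_3$ have modulus one and product one, then
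\begin{equation}\label{eq:roots}
 f_{w_1+w_2+w_3}(X)=(X-w_1)(X-w_2)(X-w_3).
\end{equation}
Let $\zeta=e^{2\pi i/p}$, and put $z_A=\sum_{a\in A}\zeta^a$ for each zero-sum triple $A$. By~\eqref{eq:roots} these points are distinct, and $z_A\in L(\zeta^a)$ exactly when $a\in A$ (Figure~\ref{fig:deltoid}).

These lines are the familiar tangents to a deltoid, dual to a finite subgroup of an acnodal cubic~\cite{fp,gt}. Baker~\cite{baker} studies all realizations of the matroid of zero-sum triples. We need to know that the points $z_A$ have no further collinearities. As in the work of Poonen and Rubinstein~\cite{pr} on regular polygons, an extra incidence would give an identity between products of sines.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=1.05]
\foreach \i in {0,...,10}{
 \draw[black!60] ($({360*\i/11}:1)+({-180*\i/11}:2.2)$)--($({360*\i/11}:1)-({-180*\i/11}:2.2)$);}
\foreach \i/\j/\k in {0/1/10,0/2/9,0/3/8,0/4/7,0/5/6,1/2/8,1/3/7,1/4/6,2/3/6,2/4/5,3/9/10,4/8/10,5/7/10,5/8/9,6/7/9}{
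 \fill ($({360*\i/11}:1)+({360*\j/11}:1)+({360*\k/11}:1)$) circle (1.8pt);}
\end{tikzpicture}
\caption{The fifteen points $z_A$ for $p=11$. One line contains five of them and ten lines contain four. The dual arrangement has $t_2=35$, $t_4=10$ and $t_5=1$.}\label{fig:deltoid}
\end{figure}

\begin{lemma}\label{lem:collinear}
If $A,B,C$ are distinct zero-sum triples in $\Z_p$ and $z_A,z_B,z_C$ are collinear, then $A\cap B\cap C\ne\emptyset$.
\end{lemma}
\begin{proof}
Write $z_C=\lambda z_A+(1-\lambda)z_B$ with $\lambda$ real and $\lambda\ne0,1$. Then $f_{z_C}=\lambda f_{z_A}+(1-\lambda)f_{z_B}$. A common root of two of these polynomials is a root of the third. We may therefore suppose, for a contradiction, that $C$ is disjoint from $A\cup B$.

The ratio $|f_{z_A}(\zeta^c)/f_{z_B}(\zeta^c)|$ equals $|1-\lambda|/|\lambda|$ for every $c\in C$. With $\sigma(j)=|1-\zeta^j|$, this gives
\begin{equation}\label{eq:sines}
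 \prod_{a\in A}\sigma(c-a)\prod_{b\in B}\sigma(c'-b)
 =\prod_{a\in A}\sigma(c'-a)\prod_{b\in B}\sigma(c-b)\qquad(c,c'\in C).
\end{equation}
The $(p-3)/2$ cyclotomic units $\sigma(j)/\sigma(1)$ with $2\le j\le(p-1)/2$ generate a subgroup of finite index in the unit group of $\mathbb Q(\zeta+\zeta^{-1})$~\cite[Lemma~8.1 and Theorem~8.2]{washington}. That group has rank $(p-3)/2$, so these units are multiplicatively independent. Dividing~\eqref{eq:sines} by $\sigma(1)^6$ shows that its two lists of six arguments agree up to signs and order.

In particular, the two lists have the same sum of fourth powers in $\Z_p$. Write $s_j(A)=\sum_{a\in A}a^j$. Since $s_1(A)=s_1(B)=0$, the polynomial
\[
 \sum_{a\in A}(X-a)^4-\sum_{b\in B}(X-b)^4
 =6\bigl(s_2(A)-s_2(B)\bigr)X^2-4\bigl(s_3(A)-s_3(B)\bigr)X+s_4(A)-s_4(B)
\]
has degree at most two. It takes the same value at the three elements of $C$, so it is constant. Hence $A$ and $B$ have the same first three power sums. As $p\ge5$, Newton's identities give $A=B$, a contradiction.
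\end{proof}

\subsection{Recovering the cubic from the multiplicities}
We recall the facts about cubics from~\cite[Section~2]{gt}. The nonsingular real points of an irreducible cubic form a group isomorphic to $\R/\Z$, $\R/\Z\times\Z_2$, $\R\times\Z_2$ or $\R$. Three such points, counted with multiplicity, are cut out by a line exactly when their sum is zero. Call $X=g+H$ a \emph{cubic coset} if $H$ is a finite subgroup and $3g\in H$. Then $x,y\in X$ implies $-x-y\in X$.

An equation $2x=c$ or $3x=c$ has at most four solutions in any of these groups. It follows that each point of $X$ lies in $|X|/2+O(1)$ collinear triples of $X$. Of the $|X|^2$ ordered solutions of $x+y+z=0$ in $X$, exactly $3|X|+O(1)$ repeat a point. So $X$ has $|X|^2/6-|X|/2+O(1)$ collinear triples.

A line is \emph{ordinary} for a point set if it contains exactly two of the points. We use the following case of the full structure theorem.

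\begin{theorem}[Green and Tao {\cite[Theorem~1.5]{gt}}]\label{th:gt}
Let $P$ be a set of $p$ points in the real projective plane with at most $4p$ ordinary lines, where $p$ is sufficiently large. Then some line contains at least $p/2-O(1)$ points of $P$, or $|P\sd X|=O(1)$ for a cubic coset $X$.
\end{theorem}

\begin{lemma}\label{lem:cubic}
Let $\varepsilon$ be sufficiently small and $p$ sufficiently large. Suppose that a real arrangement $\mathcal A$ realizes~\eqref{eq:vector} with $\tau\le\varepsilon p$, and let $P$ be its set of points of multiplicity at least three. Then $P$ is a cubic coset, and every line of $\mathcal A$ contains three points of $P$.
\end{lemma}
\begin{proof}
\emph{Few ordinary lines.} For $\ell\in\mathcal A$ put $h(\ell)=|\ell\cap P|$. Then $|P|=p$ and $\sum_\ell h(\ell)=3n$. Let $U$ count the pairs of $P$ whose connecting line is not in $\mathcal A$. Summing the identity $\binom h2=\frac12(h-3)^2+\frac12(5h-9)$ gives
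\[
 U+\frac12\sum_{\ell\in\mathcal A}\bigl(h(\ell)-3\bigr)^2=\binom p2-3n=p-1+3\tau\le2p .
\]
Each ordinary line of $P$ contributes at least $1/2$ to the left side, so there are at most $4p$ of them. The same inequality shows that every line, whether in $\mathcal A$ or not, contains $O(\sqrt p)$ points of $P$. Theorem~\ref{th:gt} supplies a cubic coset $X$ with $|P\sd X|=O(1)$.

\emph{No exceptional points.} Put $P_0=P\cap X$, $Q=P\setminus X$, $s=|Q|$ and $r=|X\setminus P|$. Give $\ell\in\mathcal A$ the \emph{defect} $b(\ell)=3-|\ell\cap P_0|\ge0$. Writing $\mu(q)$ for the multiplicity of $q$, we have
\begin{equation}\label{eq:defect}
 \sum_{\ell\in\mathcal A}b(\ell)=\sum_{q\in Q}\mu(q)\le\frac{sp}2 .
\end{equation}
The lines of $\mathcal A$ through a point $q\in Q$ contain disjoint subsets of $P_0$. Their total defect is therefore at least $3\mu(q)-p\ge p/2-O(\tau+1)$. Only $O(1)$ lines contain two points of $Q$. Comparison with~\eqref{eq:defect} shows that the lines avoiding $Q$ have total defect $O(\tau+1)$.

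A line of defect one contains two points of $P_0$. It is either tangent to the cubic at one of them or passes through a point of $X\setminus P$. At most $6+r$ such lines pass through a given $q\in Q$, since the points of tangency lie on the polar conic of $q$. Thus only $O(\tau+1)$ lines of $\mathcal A$ have defect one. By~\eqref{eq:defect}, at most $sp/4+O(\tau+1)$ lines have positive defect.

The lines of defect zero come from distinct collinear triples of $P_0$. As $|X|=p-s+r$, their number is at most
\[
 \frac{|X|^2}6-\frac{|X|}2-\frac{r|X|}2+O(1)
 =\frac{p^2}6-\frac p2-\frac{sp}3-\frac{rp}6+O(1).
\]
On the other hand, $n=p^2/6-p/2+1/3-\tau$. Adding the two bounds gives $(s/12+r/6)p=O(\tau+1)$. For small $\varepsilon$ and large $p$ this forces $r=s=0$. Now $P=X$, and~\eqref{eq:defect} makes every defect zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Suppose that a family $T$ of zero-sum triples in $\Z_p\setminus\{0\}$ has the given degrees. It has $\tau$ members. Take the $n$ points $z_A$ with $A\notin T$. By Lemma~\ref{lem:collinear}, the only lines containing at least three of them are the $p$ lines $L(\zeta^a)$, whose sizes are the entries of $\mu$. The dual arrangement realizes $(n;\mu)$.

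Conversely, apply Lemma~\ref{lem:cubic} to a realization and write $P=g+H$. The group $H$ is cyclic of order $p>3$. Choose $h\in H$ with $3h=3g$ and replace $g$ by $g-h$, so that $3g=0$. An isomorphism $H\cong\Z_p$ now labels $P$ so that the collinear triples are the zero-sum triples. The arrangement consists of the lines of all these triples except for a family $T$ of size $\tau$. Only the point labelled $0$ can have multiplicity $(p-1)/2$, so $T$ avoids $0$. The other multiplicities show that $T$ has the stated degrees.
\end{proof}

\section{Encoding numerical matching by degrees}\label{sec:encoding}
It remains to prove hardness for degree lists of zero-sum triples. Such a list does not say which residue receives which degree. We therefore place the instance inside a nearly extremal family, in which a degree determines the approximate distance from the centre of an interval. Extremal lattice sets play a related role in hardness proofs for discrete tomography~\cite{bdg} and Kronecker coefficients~\cite{imw}.

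\subsection{An interval with marked degrees}
A \emph{sum partition} of a set $V$ of positive integers is a partition into triples of the form $\{a,b,a+b\}$. In \textsc{Numerical Matching with Target Sums} one is given three lists of $k$ positive integers and must match the first two so that the sums form the third. Hulett, Will and Woeginger~\cite{hww} proved that this is strongly NP-hard even when all $3k$ integers are distinct. If they are at most $M$, add $6M$, $8M$ and $14M$ to the three lists, respectively, and let $V$ be the union. An equation $a+b=c$ in $V$ must then take its summands from the first two lists, one from each, and $c$ from the third. So deciding whether $V$ has a sum partition is strongly NP-hard.

Fix $V\subseteq\{1,\dots,K\}$ with $|V|=3k$. We may assume that $K$ exceeds any given constant. Put
\[
 \Lambda=2K^2,\qquad m=8K\Lambda=16K^3,\qquad I=\{-m+1,\dots,m\},
\]
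and let $p$ be the least prime above $m^3$. Note that $3k\le\sqrt m$ and $\sqrt m/\Lambda\to0$ as $K\to\infty$.

Consider all triples in $I$ with sum one. For $x\in I$ there are $m-\lceil|x|/2\rceil$ unordered pairs of distinct elements of $I$ with sum $1-x$. One of them contains $x$ exactly when $1-2x\in I$. The degree of $x$ is therefore
\[
 d_0(x)=m-\lceil|x|/2\rceil-\one_{1-2x\in I}.
\]
These degrees sum to $2m^2-\binom{m+1}2-m=3\binom m2$. We lower them by one on $\Lambda V=\{\Lambda w:w\in V\}\subseteq[\Lambda,m/8]$ and set
\begin{equation}\label{eq:delta}
 \delta(x)=d_0(x)-\one_{x\in\Lambda V}\quad(x\in I),\qquad \tau=\binom m2-k .
\end{equation}
The list $\delta$ has $2m$ positive entries with sum $3\tau$.

\begin{proposition}\label{prop:encoding}
Some family of zero-sum triples in $\Z_p\setminus\{0\}$ has $\delta$ as its multiset of positive degrees if and only if $V$ has a sum partition.
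\end{proposition}

Suppose first that $V$ has a sum partition. Start with all triples in $I$ with sum one. For each part $\{a,b,c\}$ with $a+b=c$, delete $\{\Lambda a,\Lambda b,1-\Lambda c\}$. The deleted triples are disjoint, and $d_0(1-\Lambda c)=d_0(\Lambda c)=m-1-\Lambda c/2$. The remaining family thus has the degrees $\delta$ up to order. The map $x\mapsto3x-1$ embeds $I$ in $\Z_p\setminus\{0\}$ and makes all sums zero.

For the converse, fix any family $T$ of zero-sum triples in $\Z_p$ with positive degrees $\delta$. Let $S$ be the union of its triples and let $d(x)$ be the degree of $x$. Then $|S|=2m$ and $|T|=\tau$. The next two subsections recover a sum partition from $T$. We represent residues by integers of least absolute value.

\subsection{Recovering the interval}
We use two results on nonempty subsets of $\Z_p$. The Cauchy--Davenport theorem states that $|A+B|\ge\min\{p,|A|+|B|-1\}$. Freiman's theorem~\cite[Theorem~2.11]{nathanson} states that if $|A|\le p/35$ and $|A+A|\le2.4|A|-3$, then $A$ lies in an arithmetic progression with $|A+A|-|A|+1$ terms. We apply it to a level set of a convolution, as Christ~\cite{christ} does for the Riesz--Sobolev inequality.

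\begin{lemma}\label{lem:interval}
After an invertible affine transformation of $\Z_p$, we have $|S\sd I|=O(1)$.
\end{lemma}
\begin{proof}
Put $D(g)=|S\setminus(S+g)|=\frac12|S\sd(S+g)|$ and $G_s=\{g\in\Z_p:D(g)\le s\}$. The function $D$ is even and subadditive. Hence $G_s$ is symmetric, contains zero and satisfies $G_s+G_{s'}\subseteq G_{s+s'}$.

\emph{Counting approximate periods.} We claim that
\begin{equation}\label{eq:periods}
 2s-11\le|G_s|\le2s+1\qquad\text{for even $s$ with }6\le s\le\sqrt m .
\end{equation}
The triples through $a\in S$ supply $2d(a)$ elements of $S\cap(-a-S)$. Thus $e(a)=|S\setminus(-a-S)|$ is at most $2m-2d(a)$. Write $s=2j+6$. Since $j<\Lambda$, the $2j+1$ entries $\delta(x)$ with $|x|\le j$ are at least $m-(j+3)/2$. So there is a set $A\subseteq S$ of size $2j+1$ on which $e\le j+3$. Comparing $-a-S$ and $-b-S$ with $S$ gives $D(a-b)\le e(a)+e(b)$. Therefore $A-A\subseteq G_s$, and Cauchy--Davenport gives $|G_s|\ge4j+1=2s-11$.

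For the upper bound put $N=2m$. Counting ordered pairs of $S$ gives
\[
 N^2=\sum_{g\in\Z_p}\bigl(N-D(g)\bigr)=\sum_{i=0}^{N-1}|G_i| .
\]
As $N^2<p$, none of these sets $G_i$ is all of $\Z_p$. Cauchy--Davenport yields $|G_i|\ge1+\lfloor i/s\rfloor(|G_s|-1)$. The remainders of $0,\dots,N-1$ modulo $s$ average at most $(s-1)/2$, so $\sum_{i<N}\lfloor i/s\rfloor\ge N(N-s)/(2s)$. Consequently
\[
 |G_s|-1\le\frac{2s(N-1)}{N-s}<2s+1,
\]
where the last inequality is equivalent to $2s^2-s<N$. This proves~\eqref{eq:periods}.

\emph{Finding the common difference.} Let $u=2\lfloor\sqrt m/4\rfloor$. By~\eqref{eq:periods}, $|G_u+G_u|\le4u+1\le2|G_u|+23$. Freiman's theorem places $G_u$ in a progression with at most $2u+13$ terms. Dilate $\Z_p$ to make its difference one. Since $G_u$ is symmetric and contains zero, it lies in $[-u-6,u+6]$.

Let $s$ be a positive integer bounded by an absolute constant. If $g\in G_s$, then both $g$ and $\lfloor u/s\rfloor g$ lie in $G_u$. The latter product is less than $p/2$ in absolute value, so $|g|\le(u+6)/\lfloor u/s\rfloor<s+1$ for large $m$. Thus $G_s\subseteq[-s,s]$. In particular, $G_{14}$ contains at least $17$ of the $29$ integers in $[-14,14]$, and two of them are consecutive. This gives $D(1)\le28$.

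\emph{Merging the runs.} The cycle $\Z_p$ now splits into at most $56$ \emph{pieces}, the maximal runs of $S$ and of its complement. Choose $s\in\{1000,1000^2,\dots,1000^{57}\}$ so that no piece has length in $(s/1000,s]$. Call a piece \emph{long} if its length exceeds $s$. For large $m$, both $S$ and its complement have a long piece. Define $S'$ by keeping the long pieces and giving every other piece the membership status of the last long piece before it in cyclic order. Then $|S\sd S'|\le56s/1000$, and all maximal runs of $S'$ and of its complement are longer than $s$.

The symmetric set $G_s\subseteq[-s,s]$ has at least $2s-11$ elements, so it contains some $g$ with $s-6\le g\le s$. If $S'$ has $\rho$ maximal runs, then
\[
 \rho(s-6)\le\rho g=\tfrac12|S'\sd(S'+g)|\le D(g)+|S\sd S'|\le1.056\,s .
\]
Hence $\rho=1$. The set $S'$ is an interval of length $2m+O(1)$, and a translation completes the proof.
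\end{proof}

From now on we use the coordinates of Lemma~\ref{lem:interval}. The triples of $T$ have a common sum $\kappa$ in these coordinates. Call a triple of $S$ \emph{missing} if it has sum $\kappa$ and does not belong to $T$.

\begin{lemma}\label{lem:ends}
There is a positive integer $E=\Theta(\sqrt m)$ such that $|\kappa|\le E$, at most $E$ triples are missing, and
\[
 \{x\in\Z:|x|<m-E\}\subseteq S\subseteq\{x\in\Z:|x|\le m+E\}.
\]
\end{lemma}
\begin{proof}
Let $\nu(Y)$ count the triples of $Y$ with sum $\kappa$. We have $\nu(S)\ge\tau$, so Lemma~\ref{lem:interval} gives $\nu(I)\ge m^2/2-O(m)$. In particular $|\kappa|\le3m$. Put $c=\kappa-1$ and write $y_+=\max\{y,0\}$. The number of ordered solutions of $x+y+z=\kappa$ in $I$ is
\[
 r=\sum_{x\in I}(2m-|x-c|)_+\ \ge\ 6\nu(I)\ \ge\ 3m^2-O(m).
\]
If $c\notin I$, the distances $|x-c|$ are distinct positive integers and $r<2m^2$. So $c\in I$, and direct summation gives $r=3m^2-c(c-1)$. It follows that $\kappa=O(\sqrt m)$. Exactly $m$ elements $x\in I$ then satisfy $\kappa-2x\in I$. Discarding the solutions with a repeated entry, we obtain
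\[
 \nu(I)=\frac{r-3m}6+O(1)\le\binom m2+O(1).
\]

For any residue $x$, the number of unordered pairs of distinct elements of $I$ with sum $\kappa-x$ is
\begin{equation}\label{eq:approx}
 \tfrac12(2m-|x|)_++O(\sqrt m).
\end{equation}
Pass from $I$ to $S$ by $O(1)$ insertions and equally many deletions. Inserting or deleting $x$ changes $\nu$ by the quantity~\eqref{eq:approx}. An inserted element has $|x|\ge m$ and a deleted element has $|x|\le m$. Subtracting $m/2$ from each of these changes gives
\[
 \binom m2-k\ \le\ \nu(S)\ \le\ \binom m2+O(\sqrt m)-\frac12\sum_{x\in S\sd I}\min\bigl\{m,\bigl||x|-m\bigr|\bigr\}.
\]
Since $k\le\sqrt m$, every $x\in S\sd I$ has $|x|=m+O(\sqrt m)$. Also $\nu(S)-\tau=O(\sqrt m)$, which bounds the number of missing triples.
\end{proof}

\subsection{Reading the marks}
By Lemma~\ref{lem:ends}, a triple of $S$ with sum $\kappa$ in $\Z_p$ has sum $\kappa$ in $\Z$. Let $F(x)$ count all such triples through $x\in S$. Thus $F(x)-d(x)$ is the number of missing triples through $x$. From~\eqref{eq:approx} we have
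\begin{equation}\label{eq:F}
 F(x)=m-|x|/2+O(E)\qquad(x\in S).
\end{equation}
The error here is much larger than the unit changes in~\eqref{eq:delta}. However, the number of times that $F$ takes a given value can be found exactly.

\begin{lemma}\label{lem:four}
For a sufficiently large absolute constant $C$, every integer in
\[
 J_1=[m/2+CE,\ 3m/4-CE]\qquad\text{or}\qquad J_2=[3m/4+CE,\ m-CE]
\]
is taken exactly four times by $F$ on $S$ and exactly four times by $d_0$ on $I$.
\end{lemma}
\begin{proof}
Suppose $3E<x<m-E$. If $y\in S$ and $2y<\kappa-x$, its partner $z=\kappa-x-y$ satisfies $-m/2<z\le m+2E-x<m-E$. Hence $z\in S$, and
\[
 F(x)=\bigl|\{y\in S:2y<\kappa-x\}\bigr|-\one_{\kappa-2x\in S}.
\]
The threshold $(\kappa-x)/2$ lies between $-m/2$ and $0$, where $S$ contains every integer. As $x$ increases, the first term therefore drops by one at every second step. The indicator equals one for $x<m/2-E$ and zero for $x>m/2+E$.

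By~\eqref{eq:F}, each value in $J_2$ is thus taken twice on $3E<x<m/2-E$, and each value in $J_1$ twice on $m/2+E<x<m-E$. The same estimate shows that neither value is taken at any other $x\ge0$ if $C$ is large. The conditions in Lemma~\ref{lem:ends} are invariant under negation, so the negative elements supply two further occurrences. The argument with $S=I$ and $\kappa=1$ proves the assertion for $d_0$.
\end{proof}

\begin{proof}[Proof of the converse in Proposition~\ref{prop:encoding}]
\emph{Locating the missing triples.} For $w\in V$ call $v_w=d_0(\Lambda w)=m-1-\Lambda w/2$ a \emph{marked value}. Since $E/\Lambda\to0$ and $\Lambda w\le m/8$, each marked value lies in $J_2$ together with its two neighbours, and those neighbours are unmarked. For an integer $v$ put
\[
 Y_v=\{x\in S:d(x)<v\le F(x)\}.
\]
The degrees $d$ and the list $\delta$ agree as multisets. By~\eqref{eq:delta},
\[
 |Y_v|=\Bigl(\bigl|\{x\in S:F(x)\ge v\}\bigr|-\bigl|\{x\in I:d_0(x)\ge v\}\bigr|\Bigr)+\one_{v\text{ marked}} .
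\]
Lemma~\ref{lem:four} shows that the bracket is constant on each $J_i$. Each $J_i$ contains $m/4-O(E)$ unmarked integers, whereas $\sum_v|Y_v|=\sum_x(F(x)-d(x))\le3E$. So some unmarked $v\in J_i$ has $Y_v=\emptyset$, and both constants are zero. Thus, for $v\in J_1\cup J_2$, the set $Y_v$ is a singleton when $v$ is marked and is empty otherwise.

Let $x_w$ be the element of $Y_{v_w}$. As $Y_{v_w-1}$ and $Y_{v_w+1}$ are empty, $F(x_w)=v_w$ and $d(x_w)=v_w-1$. The elements $x_w$ are therefore distinct, and each lies in exactly one missing triple. By~\eqref{eq:F}, $|x_w|=\Lambda w+O(E)$. Any other element $x$ of a missing triple belongs to $Y_{F(x)}$, so $F(x)\notin J_1\cup J_2$. By~\eqref{eq:F} again, $|x|$ is within $O(E)$ of $0$, $m/2$ or $m$.

\emph{Rounding.} Recall that $m/2=4K\Lambda$. Every element of a missing triple can now be written as $x=\Lambda\omega(x)+O(E)$ with $\omega(x)$ an integer. Here $|\omega(x_w)|=w$, and $4K$ divides $\omega(x)$ for all other elements. A missing triple has sum $\kappa=O(E)$. Since $E/\Lambda\to0$, its three values of $\omega$ have sum exactly zero.

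Consider the missing triple through $x_w$. If it contained no other element $x_{w'}$, then $4K$ would divide $w$. If it contained exactly one, then $4K$ would divide $w+w'$ or $w-w'$. Both are impossible for distinct $w,w'\in\{1,\dots,K\}$. The triple is therefore $\{x_w,x_{w'},x_{w''}\}$ with $\pm w\pm w'\pm w''=0$, so the largest index is the sum of the other two. Each $x_w$ lies in exactly one such triple, and the index sets form a sum partition of $V$.
\end{proof}

\subsection{Completing the reduction}
\begin{proof}[Proof of Theorem~\ref{th:hard}]
Pad the list~\eqref{eq:delta} with zeros to length $p-1$ and form $(n;\mu)$ by~\eqref{eq:vector}. For $j\ge3$ let $t_j$ count the entries of $\mu$ equal to $j$, and define $t_2$ by~\eqref{eq:pairs}. It is positive, since $\binom n2=\Theta(p^4)$ and the other terms total $O(p^3)$. For large $K$ we have $\tau\le m^2/2\le\varepsilon p$. Theorem~\ref{th:criterion} and Proposition~\ref{prop:encoding} show that this vector is realized by real lines exactly when $V$ has a sum partition.

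Bertrand's postulate gives $p\le2m^3=O(K^9)$, so trial division finds $p$ in time polynomial in $K$. We have $n=O(K^{18})$, and by~\eqref{eq:pairs} the vector has length $O(n^2)$ in unary. The reduction is thus polynomial with unary input and output. Appendix~\ref{app:pseudo} realizes every output by pseudolines.
\end{proof}

\section{The exact complexity and other planes}\label{sec:open}
\problem\ belongs to the class $\exists\R$: guess an incidence structure with the given $t$-vector and ask for real coordinates. In the range of Theorem~\ref{th:criterion} the second step is unnecessary, because roots of unity supply the coordinates. We do not know whether a comparable certificate exists for every realizable vector.

The reduction also leaves open the corresponding problems for pseudolines and for complex lines. For pseudolines all its outputs are realizable. For complex lines the missing ingredient is an analogue of Theorem~\ref{th:gt}.

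\paragraph{Open problem.}
Is \problem\ in NP, or is it $\exists\R$-complete? Is recognition NP-hard for the $t$-vectors of complex line arrangements, or for those of pseudoline arrangements?

\appendix
\section{Pseudoline realizations of all outputs}\label{app:pseudo}
A pseudoline arrangement is a finite family of noncontractible simple closed curves in the real projective plane, any two of which meet exactly once. We use two standard results, both presented in~\cite{fg}. By Levi's enlargement lemma~\cite{levi}, two points that are not on a common member can be joined by a new pseudoline that extends the arrangement. By Goodman's duality theorem~\cite{goodman}, any incidence structure formed by a pseudoline arrangement and finitely many points can also be realized with the roles of points and pseudolines exchanged.

\begin{proposition}
For every input $V$, the vector $(n;\mu)$ constructed in Section~\ref{sec:encoding} is the $t$-vector of a pseudoline arrangement.
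\end{proposition}
\begin{proof}
\emph{A disk without chosen points.} For integers $x$ with $|x|<p/2$ put
\[
 w_x=\exp\bigl(2\pi i(x-\tfrac13)/p\bigr),\qquad L_x=L(w_x).
\]
By~\eqref{eq:roots}, each triple $\{x,y,z\}$ with sum one modulo $p$ gives a point $w_x+w_y+w_z$ that lies on $L_x,L_y,L_z$ and on no other of these $p$ lines. The map $x\mapsto3x-1$ identifies such triples with the zero-sum triples of $\Z_p$. Choose the points of all triples not contained in $I$. There are $n-k$ chosen points. The numbers of chosen points on the lines are the entries of $\mu$, except that each of the $3k$ \emph{special} lines $L_x$ with $x\in\Lambda V$ is one point short.

Put $\alpha=2\pi m/p$. If $x\notin I$, then $\alpha<|\arg w_x|<\pi$. Every chosen point therefore has real part less than $2+\cos\alpha$. Two special lines $L_x,L_y$ cross at $w_x+w_y+w_{1-x-y}$. Since $0<x,y\le m/8$, this point has real part at least $3\cos(\alpha/4)$, which exceeds $2+\cos\alpha$ because $\alpha$ is small. So there is a closed round disk $\Delta$ that contains no chosen point and has all crossings of special lines in its interior. We may assume that its boundary contains no crossing and is tangent to no $L_x$.

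\emph{Redrawing the chords.} The special lines cut pairwise crossing chords from $\Delta$. They can thus be numbered so that their ends occur in the cyclic order $1,\dots,3k,1,\dots,3k$. In an auxiliary plane take generic points $o_1,\dots,o_k$, and draw the lines of slopes $3i-2$, $3i-1$ and $3i$ through $o_i$. A large circle meets these lines in the same cyclic order. Place the ends of all other chords of $\Delta$ on this circle in their original cyclic positions, and join them by segments. For a generic placement these segments avoid the points $o_i$.

Transfer this drawing to $\Delta$ by a homeomorphism that matches the ends. In both the old and the new drawing, two chords cross once if their ends alternate and are disjoint otherwise. The modified lines therefore form a pseudoline arrangement. Add the images of $o_1,\dots,o_k$ to the chosen points. We now have $n$ points and $p$ pseudolines whose sizes are exactly the entries of $\mu$.

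\emph{Dualizing.} While two chosen points lie on no common pseudoline, join them by Levi's lemma. If the new curve meets a third chosen point, move it slightly to one side there. It still crosses every old pseudoline once. At the end every pair of chosen points is joined, and each added pseudoline contains exactly two of them. Goodman's theorem turns the chosen points into an arrangement of $n$ pseudolines. Any two of these cross at the point dual to their joining curve, so the $t$-vector is $(n;\mu)$.
\end{proof}

\end{document}
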